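# A short proof of the lent particle formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Bouleau's lent particle theorem on the whole domain of the Dirichlet form, over an arbitrary σ-finite diffuse base space. A single passage to the limit both constructs the form and proves the formula. The key is the chain rule applied to $\sin w\,\sin u$.

## 1. Previous results and what is new

Bouleau [1] announced the theorem. His route goes through an integration by parts formula, an operator $A_0$ on exponential functionals, its symmetry, and its Friedrichs extension. The extension of the formula from exponentials to the whole domain is stated there without proof.

The simplest complete proofs I know are due to Bouleau and Denis. In [2] they follow this route under an additional "bottom core" hypothesis, which ensures that $A_0$ takes values in $L^2$. Their book [3] develops the construction using the chaos decomposition. These proofs have two stages: first construct a closed form on Poisson space, then extend the formula by density.

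**What is new is that the first stage can be dropped.** The gradient on the base space is closable even for almost everywhere convergence (the Lemma of §3). Given this, the density argument proves closability by itself. The proof needs no integration by parts, Friedrichs extension, semigroup, chaos expansion, core hypothesis or topology. The same lemma shows that the intermediate space in the theorem consists of functions, and that its gradient agrees with the one computed configuration by configuration.

Several ingredients are known:

- The computation on exponentials and the weighted norm come from [1, 2].
- The use of Mecke's formula to transfer closability from the base space appears, under topological assumptions, in work on configuration spaces such as Ma and Röckner [5].
- Apart from the adjoined constants, the statement of the Lemma belongs to the theory of extended Dirichlet spaces (Silverstein; see [6]). Here it is proved directly in a few lines.

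The literature is described from memory. The whole proof is in §3. Section 4 only compares our conventions with those of [1].

## 2. Setting and statement

### The base space

Let $(X,\mathcal X,\nu)$ be σ-finite, with measurable singletons and $\nu$ diffuse. Let $(\mathbf d,\gamma)$ be a local Dirichlet structure on it, with generator $a$. As in [1], we are given a probability space $(R,\mathcal R,\rho)$ and a centered gradient. This is a linear map $\flat:\mathbf d\to L^2(\nu\times\rho)$ with the following properties.

- **(G1)** $\int |u^\flat|^2d\rho=\gamma[u]$ and $\int u^\flat d\rho=0$.
- **(G2)** If $u_1,\dots,u_m\in\mathbf d$ are real and $\Phi$ is $C^1$ and Lipschitz with $\Phi(0)=0$, then $\Phi(u)\in\mathbf d$ and $\Phi(u)^\flat=\sum_j\partial_j\Phi(u)\,u_j^\flat$.
- **(G3)** $\mathbf d$ is dense in $L^2(\nu)$ and $\flat$ is closed. This just says that the form $\frac12\int\gamma[u]\,d\nu$ is densely defined and closed.

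We complexify all spaces and put $(u+c)^\flat=u^\flat$ for constants $c$. This is consistent: if $1\in\mathbf d$, then (G2) with $\Phi(1)=1$ and $\Phi'(1)=0$ gives $1^\flat=0$.

### The Poisson space

Under $\mathbb P$, let $N(\omega)=\omega=\sum_n\delta_{x_n}$ be a Poisson measure with intensity $\nu$. Put $\tilde N=N-\nu$ and $\mathbb P_N(d\omega,dx)=\mathbb P(d\omega)\,\omega(dx)$.

As in [1], the atoms are numbered measurably, if necessary on the space where $N$ is constructed from independent points. They receive marks $r_n$ that are i.i.d. with law $\rho$ under an independent probability $\hat{\mathbb P}$. We write
$$JK=\int K\,d(N\odot\rho)=\sum_nK(\omega,x_n,r_n).$$
The notation $L^2_0$ means the closed subspace of $L^2$ on which $\int K\,d\rho=0$.

Lending a particle and taking it back are the operations
$$\varepsilon^+F(\omega,x)=F(\omega+\delta_x),\qquad \varepsilon^-H(\omega,x)=H(\omega-\delta_x,x).$$
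The second is defined on the pairs for which $x$ is an atom of $\omega$, with the trace σ-field. These are the only pairs seen by $\mathbb P_N$. A variable $r$, if present, is left unchanged. Clearly $\varepsilon^-\varepsilon^+F=F$.

The only fact we use about the Poisson law is Mecke's classical formula [7, Theorem 4.1]: for measurable $H\ge0$,
$$\mathbb E\int\varepsilon^-H\,dN=\mathbb E\int H\,d\nu. \tag{M}$$
(For $\varepsilon^-H=e^{-N(g)}1_B(x)$ with $g\geq 0$ and $\nu(B)<\infty$, differentiate the Laplace functional $\mathbb E e^{-N(g+t1_B)}$ at $t=0^+$. The monotone class theorem gives the general case.)

### The objects in the theorem

Let $\mathcal D_0$ be the span of the functions $e_f=e^{i\tilde N(f)}$, with $f\in\mathcal D(a)\cap L^1(\nu)$ real. It is an algebra of bounded functions, stable under conjugation and dense in $L^2(\mathbb P)$. For $F=\sum_p\lambda_pe_{f_p}$, the form and the gradient of [1] are
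$$\mathcal E[F]=\frac12\,\mathbb E\sum_{p,q}\lambda_p\overline{\lambda_q}\,e_{f_p}\overline{e_{f_q}}\,N(\gamma[f_p,f_q]),\qquad F^\sharp=\sum_p i\lambda_pe_{f_p}\,J(f_p^\flat). \tag{1}$$
We do not assume that they are well defined or closable.

Fix $\xi>0$ with $N(\xi)\in L^2(\mathbb P)$, so that $\nu(\xi)<\infty$. For $H\in\mathcal D_0\otimes(\mathbf d+\mathbb C)$, let $\flat$ and $\gamma$ act on the variable $x$, and put
$$\begin{aligned}
\|H\|_{\underline{\mathbb D}}&=\Big(\mathbb E\int\varepsilon^-\gamma[H]\,dN\Big)^{1/2}+\mathbb E\int\varepsilon^-|H|\,\xi\,dN\\
&=\|H^\flat\|_{L^2(\mathbb P\times\nu\times\rho)}+\|H\|_{L^1(\mathbb P\times\xi\nu)}.
\end{aligned}$$
The two lines agree by (M). Let $\underline{\mathbb D}\subset\underline{\mathbb D}_1$ be the completions of $\mathcal D_0\otimes\mathbf d$ and $\mathcal D_0\otimes(\mathbf d+\mathbb C)$. The maps $H\mapsto H^\flat$ and $H\mapsto\gamma[H]=\int|H^\flat|^2d\rho$ extend to them by continuity.

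**Theorem.**

**(a)** *The space $\underline{\mathbb D}_1$ injects into $L^1(\mathbb P\times\xi\nu)$. For $H\in\underline{\mathbb D}_1$, we have $H^\flat(\omega,\cdot)=H(\omega,\cdot)^\flat$ for almost every $\omega$ such that $H(\omega,\cdot)\in\mathbf d+\mathbb C$.*

**(b)** *$\mathcal E$ and $\sharp$ are well defined and closable, and their closures have the same domain $\mathbb D$, normed by $(\|F\|_2^2+\mathcal E[F])^{1/2}$. The maps*
$$\mathbb D\xrightarrow{\ \varepsilon^+\ }\underline{\mathbb D}_1\xrightarrow{\ H\mapsto\varepsilon^-(H^\flat)\ }L^2_0(\mathbb P_N\times\rho)\xrightarrow{\ J\ }L^2(\mathbb P\times\hat{\mathbb P})$$
*are continuous, and for every $F\in\mathbb D$,*
$$F^\sharp=\int\varepsilon^-\big((\varepsilon^+F)^\flat\big)\,d(N\odot\rho). \tag{2}$$
*The first arrow may be replaced by $F\mapsto\varepsilon^+F-F$, which is continuous into $\underline{\mathbb D}$.*

**(c)** *$(\mathcal E,\mathbb D)$ is a local Dirichlet form, $\sharp$ satisfies the chain rule, and the carré du champ is*
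$$\Gamma[F]=\hat{\mathbb E}|F^\sharp|^2=\int\varepsilon^-\big(\gamma[\varepsilon^+F]\big)\,dN,\qquad F\in\mathbb D. \tag{3}$$

This contains the theorem of [1]. As in [2], we have made explicit two things that [1] leaves implicit: the removal of the lent particle and the treatment of constants. Section 4 shows that both are necessary.

## 3. Proof

**Lemma.** *If $u_n\in\mathbf d+\mathbb C$, $u_n\to0$ $\nu$-a.e., and $u_n^\flat\to v$ in $L^2(\nu\times\rho)$, then $v=0$.*

*Proof.* Taking real and imaginary parts, we may assume that the $u_n$ are real. Fix a real $w\in\mathbf d$. By (G2), applied to functions of the form $(s,t)\mapsto\sin s\,\sin(t+c)$, we have $h_n=\sin w\,\sin u_n\in\mathbf d$ and
$$h_n^\flat=\cos w\,\sin u_n\;w^\flat+\sin w\,\cos u_n\;u_n^\flat .$$
Note that $|h_n|\le|w|$. Dominated convergence gives $h_n\to0$ in $L^2(\nu)$ and $h_n^\flat\to v\sin w$ in $L^2(\nu\times\rho)$. Since $\flat$ is closed, $v\sin w=0$. By density, we can let $w$ tend a.e. to the indicator of any set of finite measure. Hence $v=0$. ∎

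### Step 1. The middle space

Let $(H_n)$ be a Cauchy sequence in $\mathcal D_0\otimes(\mathbf d+\mathbb C)$. Then $H_n\to H$ in $L^1(\mathbb P\times\xi\nu)$ and $H_n^\flat\to V$ in $L^2(\mathbb P\times\nu\times\rho)$, for some $H$ and $V$. By Fubini, there is a subsequence along which, for almost every $\omega$,
$$H_n(\omega,\cdot)\to H(\omega,\cdot)\quad\nu\text{-a.e.},\qquad H_n(\omega,\cdot)^\flat\to V(\omega,\cdot)\quad\text{in }L^2(\nu\times\rho).$$
If $H(\omega,\cdot)\in\mathbf d+\mathbb C$, the Lemma applied to $H_n(\omega,\cdot)-H(\omega,\cdot)$ gives $V(\omega,\cdot)=H(\omega,\cdot)^\flat$. In particular, $H=0$ forces $V=0$. This proves (a).

### Step 2. The last two arrows

By (G1) and the definition of the norm, $\flat$ is a contraction from $\underline{\mathbb D}_1$ into $L^2_0(\mathbb P\times\nu\times\rho)$. By (M), $\varepsilon^-$ maps this space isometrically into $L^2_0(\mathbb P_N\times\rho)$.

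Let $K\in L^2_0(\mathbb P_N\times\rho)$. For almost every $\omega$, the variables $K(\omega,x_n,r_n)$ are independent and centered under $\hat{\mathbb P}$, with summable variances. Their series therefore converges almost surely and in $L^2(\hat{\mathbb P})$, and
$$\hat{\mathbb E}|JK|^2=\iint|K|^2\,d\rho\,dN. \tag{4}$$
Taking expectations shows that $J$ is an isometry.

### Step 3. A norm identity

For every $F\in L^2(\mathbb P)$, (M) gives
$$\|\varepsilon^+F\|_{L^1(\mathbb P\times\xi\nu)}=\mathbb E\big[|F|\,N(\xi)\big]\le\|N(\xi)\|_2\,\|F\|_2. \tag{5}$$
In particular, $\varepsilon^+$ respects almost sure equality.

Now let $F=\sum_p\lambda_pe_{f_p}\in\mathcal D_0$. Since $\varepsilon^+e_f=e_f\otimes e^{if}$ and $e^{if}-1\in\mathbf d$, we have $\varepsilon^+F-F\in\mathcal D_0\otimes\mathbf d$. By (G2),
$$(\varepsilon^+F)^\flat=\sum_pi\lambda_p\,(\varepsilon^+e_{f_p})\,f_p^\flat,\qquad\text{so}\qquad \varepsilon^-\big((\varepsilon^+F)^\flat\big)=\sum_pi\lambda_p\,e_{f_p}\,f_p^\flat. \tag{6}$$
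Applying $J$ gives (2) on $\mathcal D_0$. Taking squared norms and using Step 2 gives
$$\|F^\sharp\|_2^2=\|(\varepsilon^+F)^\flat\|_2^2=2\mathcal E[F].$$
Thus both expressions in (1) depend only on $F$, and
$$\|\varepsilon^+F\|_{\underline{\mathbb D}}=\sqrt{2\mathcal E[F]}+\mathbb E\big[|F|\,N(\xi)\big]. \tag{7}$$

### Step 4. Passage to the limit

Let $(F_n)\subset\mathcal D_0$ be $\mathcal E$-Cauchy, with $F_n\to F$ in $L^2(\mathbb P)$. By (7), $(\varepsilon^+F_n)$ is Cauchy in $\underline{\mathbb D}_1$. By (5) and (a), its limit is the function $\varepsilon^+F$.

If $F=0$, then (7) gives $\mathcal E[F_n]\to0$. So $\mathcal E$ is closable. Since $\|G^\sharp\|_2^2=2\mathcal E[G]$ on $\mathcal D_0$, the operator $\sharp$ is closable too, with the same domain $\mathbb D$.

For general $F\in\mathbb D$, identity (7) passes to the limit, so the first arrow is continuous. Identity (2) passes to the limit by Step 2.

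Finally, $\|G\otimes1\|_{\underline{\mathbb D}}=\nu(\xi)\,\mathbb E|G|$ on $\mathcal D_0$. Hence $F\mapsto F\otimes1$ is continuous from $\mathbb D$ into $\underline{\mathbb D}_1$, and $(F\otimes1)^\flat=0$. Therefore $\varepsilon^+F-F=\lim(\varepsilon^+F_n-F_n)$ lies in $\underline{\mathbb D}$, depends continuously on $F$, and has the same gradient as $\varepsilon^+F$. This proves (b).

### Step 5. The carré du champ

The second equality in (3) follows from (2) and (4). It remains to check that $\mathcal E$ is a local Dirichlet form whose carré du champ is $\hat{\mathbb E}|F^\sharp|^2$.

By (1) and $e_fe_g=e_{f+g}$, the map $\sharp$ is a derivation on $\mathcal D_0$ that commutes with conjugation. So for real $F_1,\dots,F_m\in\mathcal D_0$ and polynomial $\Phi$,
$$\Phi(F)\in\mathbb D,\qquad\Phi(F)^\sharp=\sum_j\partial_j\Phi(F)\,F_j^\sharp. \tag{8}$$
Since $\sharp$ is closed, (8) extends to $\Phi\in C^1$, by polynomial approximation in $C^1$ on a cube containing the range of $F$. For $\Phi$ both $C^1$ and Lipschitz, it then extends to all real $F_j\in\mathbb D$: approximate them in $\mathbb D$ and almost surely by real elements of $\mathcal D_0$, and use dominated convergence.

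For real $F,G\in\mathbb D$ we have $\mathcal E(F,G)=\frac12\mathbb E\hat{\mathbb E}[F^\sharp G^\sharp]$. Hence (8) gives:

- $\mathcal E[\Phi(F)]\le\mathcal E[F]$ if $\Phi\in C^1(\mathbb R)$ and $|\Phi'|\le1$;
- $\mathcal E(\Phi(F),\Psi(F))=0$ if $\Phi,\Psi$ are $C^1$ and Lipschitz with $\Phi'\Psi'=0$;
- $2\mathcal E(FG,F)-\mathcal E(F^2,G)=\mathbb E\big[G\,\hat{\mathbb E}|F^\sharp|^2\big]$ if $F,G$ are bounded.

These are the Markov property, locality, and the identity defining the carré du champ [4, Chapter I]. The map $F\mapsto\hat{\mathbb E}|F^\sharp|^2$ is continuous from $\mathbb D$ into $L^1(\mathbb P)$, so it is the carré du champ on all of $\mathbb D$. This proves (c). ∎

## 4. Agreement with the statement in [1]

Nothing in this section is used in the proof.

**Taking back the particle.** In [1] the lent particle is removed when one integrates against $N$ (step $4^\circ$ of its last section), but this operation has no symbol. We write it as $\varepsilon^-$, following [2], both in the formulas and in the norm. It cannot be omitted. By (6), the particle would otherwise be counted twice, and each term would carry a spurious factor $e^{if_p(x)}$. Our $\varepsilon^+$ agrees $\mathbb P\times\nu$-a.e. with that of [1], because $\nu$ is diffuse.

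**Constants.** In [1] the target of $\varepsilon^+$ is written $\underline{\mathbb D}$, with the convention $1^\flat=0$. If constants are not understood to be adjoined, the case $F=1$ of that statement requires $1\in\underline{\mathbb D}$.

Suppose that $1\in\underline{\mathbb D}$. Multiplication by $G\in\mathcal D_0$ is bounded and preserves $\mathcal D_0\otimes\mathbf d$, so $G\otimes1\in\underline{\mathbb D}$. Hence $\underline{\mathbb D}_1=\underline{\mathbb D}$. Our theorem therefore gives the printed target whenever that target is correct for $F=1$.

The condition can fail. Take $X=(0,1)$ with Lebesgue measure, $\mathbf d=H^1_0$, $\gamma[u]=|u'|^2$ and $\xi=1$. Poincaré's inequality gives $\|H\|_{L^1}\le\|H^\flat\|_{L^2}$ on $\underline{\mathbb D}$, which excludes $H=1$. So in general one must either adjoin constants or subtract $F$, as in [2]. Part (b) proves both versions.

**The form is the same.** In [1], $\mathcal E$ is introduced through the Friedrichs extension of
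$$A_0e_f=e_f\Big(i\tilde N(af)-\tfrac12N(\gamma[f])\Big).$$
Take $e_f,e_g\in\mathcal D_0$ and put $k=f-g$. By (M),
$$\mathbb E[e_kN(h)]=\mathbb E[e_k]\int e^{ik}h\,d\nu,\qquad \mathbb E[e_k\tilde N(h)]=\mathbb E[e_k]\int(e^{ik}-1)h\,d\nu$$
for $h\in L^1(\nu)$. The second identity extends to $h\in L^2(\nu)$ by continuity. Since $\int(e^{ik}-1)\,af\,d\nu=-\frac i2\int e^{ik}\gamma[k,f]\,d\nu$, we obtain
$$-\mathbb E[A_0e_f\,\overline{e_g}]=\tfrac12\mathbb E\big[e_k\,N(\gamma[f]-\gamma[k,f])\big]=\tfrac12\mathbb E\big[e_k\,N(\gamma[f,g])\big]=\mathcal E(e_f,e_g).$$
Thus, whenever $A_0$ takes values in $L^2$, as Friedrichs' construction requires, the form of its extension is the closure of (1), namely our $(\mathcal E,\mathbb D)$. Our proof does not need this integrability. It also applies unchanged when $f$ ranges over the core used in [2].
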